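\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\VWS}{\mathrm{VWS}}
\newcommand{\tri}{\vartriangleleft}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{When do high Davies-trees exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in ZFC, exactly when the high and sage Davies-trees of D.~T.~Soukup and L.~Soukup exist. Either kind exists for $\kappa\ge\mfc$ if and only if $\kappa^\omega=\kappa$ and every $\mu$ of countable cofinality between $\mfc$ and $\kappa$ satisfies both $\mu^\omega=\mu^+$ and very weak square. We prove the corresponding equivalence for trees of ${<}\lambda$-closed models, for every regular uncountable $\lambda$ and without GCH. A Silver-type theorem then replaces the square principle at singular cardinals of uncountable cofinality by a condition on scales, which often holds automatically. For instance, a tree of countably closed models for $\kappa$ yields a tree of ${<}\lambda$-closed models for every inaccessible $\lambda\le\cf(\kappa)$.
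\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that we are in the middle of a long recursion which has to take care of every countable subset of some large set. We treat continuum many of these sets in each step, and the main danger comes from the past: the decisions made so far may leave no room for the next one. This danger is often easy to control when the past is a countably closed elementary submodel. It is hardly more difficult when the past is a countable union of such models.

A \emph{high Davies-tree} is a schedule in which the past always has this form. D.~T.~Soukup and L.~Soukup \cite{SS} introduced these objects, building on ideas of R.~O.~Davies \cite{davies} and D.~Milovich \cite{milovich}, and applied them to graphs, almost disjoint families and topological spaces. Some applications call for the stronger \emph{sage} Davies-trees, in which each model contains the sequence of its predecessors; see \cite{BD} for a recent example. The main theorem of \cite{SS}, Theorem 8.1, provides a sage Davies-tree for $\kappa=\kappa^\omega$ if every $\mu$ with $\mfc<\mu<\kappa$ and $\cf(\mu)=\omega$ is $\omega$-inaccessible and satisfies $\mu^\omega=\mu^+$ and $\Box_\mu$. A weaker hypothesis is stated there, without proof, to be enough for high Davies-trees.

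The best later result that we know of is due to W.~Brian, A.~Dow, D.~Milovich and L.~Yengulalp \cite{BDMY}. They defined trees of ${<}\lambda$-closed models and constructed sage ones from GCH and a parametrized form of the very weak square principle of M.~Foreman and M.~Magidor \cite{FM}. All these are sufficient conditions. So, what does it really take to have such a tree?

\smallskip

Our first goal is to answer this completely. We give a condition which is both necessary and sufficient, for every regular uncountable $\lambda$ and with no background assumption on cardinal arithmetic. It follows that high and sage trees exist for the same cardinals, whatever the parameter. In the setting of \cite{SS}, the assumption $\mu^\omega=\mu^+$ turns out to be unavoidable, while $\Box_\mu$ is replaced by very weak square, and by nothing strictly weaker.

Our second goal is to reduce the condition when $\lambda>\omega_1$. On the face of it, one needs a square principle at each large singular cardinal of cofinality below $\lambda$. We show that countable cofinality is enough, up to a condition on scales at points of cofinality at most $2^{<\lambda}$. This condition is automatic for inaccessible $\lambda$. Under GCH it is automatic for $\lambda=\rho^+$ as well, except at the singular cardinals with the same cofinality as $\rho$. Consequently, the original countably closed trees often produce trees with far more closure.

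\smallskip

We begin with a small example in Section \ref{sec:case} and state the main theorems in Section \ref{sec:main}. Necessity is proved in Section \ref{sec:nec}, and the Silver-type theorem in Section \ref{sec:silver}. Section \ref{sec:more} contains applications, and Section \ref{sec:limits} shows that two natural simplifications fail. The construction of the trees comes last, in Section \ref{sec:appendix}.

\smallskip

\textbf{Attribution.} Under GCH, the construction in Section \ref{sec:appendix} is in substance the theorem of \cite{BDMY}, and we follow their plan of showing that every closed approximation sequence works. Our contributions are the removal of GCH, the converse, and the reduction to countable cofinality. The last of these is related to M.~Levine's compactness theorem for weak square \cite{levine}. Other borrowed ideas are credited where they are used.

\smallskip

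Our notation follows \cite{jech}, and $\mfc=2^{\aleph_0}$. Inaccessible means strongly inaccessible. A \emph{model} is an elementary submodel of $(H(\theta),\in,\tri)$, where $\theta$ is a large enough regular cardinal and $\tri$ well-orders $H(\theta)$. For a sequence of models we write $M_{<\beta}=\bigcup_{\alpha<\beta}M_\alpha$. \emph{Almost every} means all members of some club.

\section{A case study}\label{sec:case}

A high Davies-tree for $\kappa$ is a sequence $\seq{M_\alpha:\alpha<\kappa}$ of countably closed models of size $\mfc$ which covers $[\kappa]^\omega$, such that $M_{<\beta}$ is a countable union of countably closed models for each $\beta<\kappa$. Counting shows that $\kappa^\omega=\kappa$. Let us see that the tree also restricts the arithmetic of smaller cardinals.

\begin{proposition}\label{prop:case}
If $\mfc<\aleph_\omega$ and there is a high Davies-tree for some $\kappa>\aleph_\omega$, then $(\aleph_\omega)^\omega=\aleph_{\omega+1}$.
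\end{proposition}

\begin{proof}
The case $\kappa=\aleph_{\omega+1}$ follows from $\kappa^\omega=\kappa$, so let $\kappa>\aleph_{\omega+1}$. Take the first $\beta$ with $|M_{<\beta}|>\aleph_\omega$. Each step adds at most $\mfc$ elements, so $|M_{<\beta}|=\aleph_{\omega+1}$ and $\beta<\kappa$. One of the countably many countably closed models making up $M_{<\beta}$ must have size $\aleph_{\omega+1}$. Hence $(\aleph_{\omega+1})^\omega=\aleph_{\omega+1}$.
\end{proof}

By work of Gitik and Woodin (see \cite[Chapter 36]{jech}), it is consistent relative to a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$ that $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$. In such a model there are no high Davies-trees above $\aleph_\omega$ at all. The model of this kind in \cite[Corollary 9.2]{SS} satisfies GCH, but starts from a supercompact cardinal.

The proof looked at a single initial segment of the tree. In Section \ref{sec:nec} we will look at the segments leading up to it, and find a square principle there.

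\section{Davies-trees and very weak squares}\label{sec:main}

From now on $\lambda$ is a regular uncountable cardinal and
\[\nu=2^{<\lambda}.\]
Recall that $\nu^{<\lambda}=\nu$, and so $\cf(\nu)\ge\lambda$. We call $M$ \emph{closed} if $[M]^{<\lambda}\subseteq M$.

\begin{definition}
Let $\kappa\ge\nu$. A sequence of models $\seq{M_\alpha:\alpha<\kappa}$ is a \emph{$\lambda$-high Davies-tree for $\kappa$ over $x$} if
\begin{enumerate}[(I)]
\item each $M_\alpha$ is closed, has size $\nu$ and contains $x$,
\item $[\kappa]^{<\lambda}\subseteq M_{<\kappa}$, and
\item for each $\beta<\kappa$, $M_{<\beta}$ is the union of fewer than $\lambda$ closed models containing $x$.
\end{enumerate}
It is \emph{$\lambda$-sage} if, in addition,
\begin{enumerate}[(I)]
\setcounter{enumi}{3}
\item $\seq{M_\alpha:\alpha<\beta}\in M_\beta$ for each $\beta<\kappa$, and
\item $M_{<\kappa}$ is a closed model.
\end{enumerate}
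\end{definition}

For $\lambda=\omega_1$ these are the high and sage Davies-trees of \cite{SS}. When $\nu=\lambda$, they are the trees of \cite{BDMY}.

\begin{definition}
For a singular $\mu>\nu$, the principle $\VWS_\lambda(\mu)$ says that there are a sequence $\seq{c_\alpha:\alpha<\mu^+}$ and a club $D\subseteq\mu^+$ such that every $\delta\in D$ with $\cf(\delta)\ge\lambda$ has a cofinal subset $A$ with
\[[A]^{<\lambda}\subseteq\{c_\alpha:\alpha<\delta\}.\]
\end{definition}

Up to reindexing, $\VWS_{\omega_1}(\mu)$ is the \emph{very weak square} of \cite{FM}. The principle $\Box^{***}_{\lambda,\mu}$ of S.~Fuchino and L.~Soukup \cite{FS} asks only that each member of $[A]^{<\lambda}$ be covered by some $c_\alpha$ of size less than $\lambda$ with $\alpha<\delta$. Since $\nu<\mu$, we can add all subsets of these $c_\alpha$ to the list, so the two principles agree.

Here is the exact form of \cite[Theorem 8.1]{SS}.

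\begin{theorem}\label{thm:countable}
The following are equivalent for every cardinal $\kappa\ge\mfc$:
\begin{enumerate}[(a)]
\item there is a high Davies-tree for $\kappa$ over some $x$;
\item there is a sage Davies-tree for $\kappa$ over every $x$;
\item $\kappa^\omega=\kappa$, and $\mu^\omega=\mu^+$ and $\VWS_{\omega_1}(\mu)$ hold whenever $\mfc<\mu<\kappa$ and $\cf(\mu)=\omega$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorem 8.1]{SS} imply (c). Indeed, list the countable subsets of the members of a $\Box_\mu$-sequence $\seq{C_\gamma:\gamma<\mu^+}$. Each $C_\gamma$ contributes fewer than $\mu$ sets, and if $\cf(\delta)>\omega$ then any countable subset of $C_\delta$ is included in some $C_\gamma$ with $\gamma<\delta$. Very weak square is strictly weaker than $\Box_\mu$, as it can hold at all singular cardinals in the presence of a supercompact \cite{FM}. Theorem \ref{thm:countable} also proves the result on high Davies-trees announced at the end of \cite[Section 14]{SS}, and strengthens its conclusion to sage trees.

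\medskip

For the general theorem we need scales. Let us call $\mu>\nu$ \emph{suitable} if
\[\cf(\mu)<\lambda,\qquad \tau^{<\lambda}<\mu\ \text{ for all }\tau<\mu,\qquad \mu^{<\lambda}=\mu^+.\]
Given such a $\mu$, let $\sigma=\cf(\mu)$ and take a continuous increasing sequence of cardinals $\seq{\mu_i:i<\sigma}$ with limit $\mu$ and $\mu_0>\nu$. We write $f<^*g$ if $f(i)<g(i)$ for all large $i<\sigma$. A \emph{scale for $\mu$} is a $<^*$-increasing cofinal sequence $\seq{f_\alpha:\alpha<\mu^+}$ in a product $\prod_{i<\sigma}\mu_i^+$ of this form. Scales exist, because the product has size $\mu^+$ and any $\mu$ of its members have a $<^*$-bound in it.

A function $g$ is an \emph{exact upper bound at $\delta$} if $f_\alpha<^*g$ for all $\alpha<\delta$, and every $h<^*g$ satisfies $h<^*f_\alpha$ for some $\alpha<\delta$. Such a $g$ is unique up to a bounded set of coordinates. We say that $\delta$ is \emph{$\lambda$-good} if there is an exact upper bound $g$ at $\delta$ with $\cf(g(i))\ge\lambda$ for all large $i$. For $\cf(\delta)=\lambda$ this is the usual notion of a good point \cite{cummings}.

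Our main theorem is the following. Theorem \ref{thm:countable} is its case $\lambda=\omega_1$.

\begin{theorem}\label{thm:main}
The following are equivalent for every cardinal $\kappa\ge\nu$:
\begin{enumerate}[(a)]
\item there is a $\lambda$-high Davies-tree for $\kappa$ over some $x$;
\item there is a $\lambda$-sage Davies-tree for $\kappa$ over every $x$;
\item $\kappa^{<\lambda}=\kappa$, and $\mu^{<\lambda}=\mu^+$ and $\VWS_\lambda(\mu)$ hold whenever $\nu<\mu<\kappa$ and $\cf(\mu)<\lambda$;
\item $\cf(\kappa)\ge\lambda$, and for all cardinals $\mu$ with $\nu<\mu<\kappa$:
\begin{enumerate}[(1)]
\item if $\cf(\mu)=\omega$, then $\mu^\omega=\mu^+$ and $\VWS_\lambda(\mu)$ holds;
\item if $\omega<\cf(\mu)<\lambda$, then for some (equivalently, every) scale for $\mu$, almost every $\delta<\mu^+$ with $\lambda\le\cf(\delta)\le\nu$ is $\lambda$-good.
\end{enumerate}
\end{enumerate}
\end{theorem}

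By Lemma \ref{lem:arith} below, (1) already makes the cardinals in (2) suitable. The implication (b)$\Rightarrow$(a) is trivial. We prove (a)$\Rightarrow$(c) in Section \ref{sec:nec}, (c)$\Leftrightarrow$(d) in Section \ref{sec:silver}, and (c)$\Rightarrow$(b) in Section \ref{sec:appendix}.

\section{Reading a square off a tree}\label{sec:nec}

A tree for $\kappa$ may list the small subsets of a given $\mu^+<\kappa$ very slowly. We get around this by working with whichever closed set of size $\mu^+$ the tree completes first. The last step is modelled on the derivation of $\Box^{***}_{\lambda,\mu}$ from a Jensen matrix in \cite{FS}.

\begin{proof}[Proof of Theorem \ref{thm:main}, (a)$\Rightarrow$(c)]
Let $\seq{M_\alpha:\alpha<\kappa}$ be $\lambda$-high. By (I) and (II), $\kappa\subseteq M_{<\kappa}$ and $\kappa^{<\lambda}\le\kappa\cdot\nu=\kappa$.

Fix $\mu$ with $\nu<\mu<\kappa$ and $\cf(\mu)<\lambda$, and let $\beta\le\kappa$ be least with $|M_{<\beta}|>\mu$. Then $\beta$ is a limit ordinal, and $M_{<\beta}$ is an increasing union of sets of size at most $\mu$. So $|M_{<\beta}|=\mu^+$ and $\cf(\beta)=\mu^+$.

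There is a set $Z$ of size $\mu^+$ with
\[Z\cup[Z]^{<\lambda}\subseteq M_{<\beta}.\]
Indeed, if $\beta<\kappa$, one of the models given by (III) has size $\mu^+$ and will do. If $\beta=\kappa$, then $\kappa=\mu^+$ and we take $Z=\kappa$. It follows that $(\mu^+)^{<\lambda}=\mu^+$, and hence $\mu^{<\lambda}=\mu^+$.

Fix a bijection $z:\mu^+\to Z$ and a one-to-one enumeration $\seq{c_\alpha:\alpha<\mu^+}$ of $[\mu^+]^{<\lambda}$. Let $\seq{\beta_\delta:\delta<\mu^+}$ be continuous, increasing and cofinal in $\beta$, and put $W_\delta=M_{<\beta_\delta}$. As $\delta$ varies, each of
\[\{\alpha<\mu^+:z(\alpha)\in W_\delta\}\quad\text{and}\quad\{\alpha<\mu^+:z[c_\alpha]\in W_\delta\}\]
runs through a continuous increasing chain of sets of size at most $\mu$ with union $\mu^+$. So both sets equal $\delta$ for all $\delta$ in some club $D$.

Take $\delta\in D$ with $\cf(\delta)\ge\lambda$. By (III), there is a closed $N\subseteq W_\delta$ such that $A=\{\alpha<\delta:z(\alpha)\in N\}$ is cofinal in $\delta$. If $s\in[A]^{<\lambda}$ then $z[s]\in N\subseteq W_\delta$, and so $s=c_\alpha$ for some $\alpha<\delta$. This proves $\VWS_\lambda(\mu)$.
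\end{proof}

\section{Countable versus uncountable cofinality}\label{sec:silver}

Silver's theorem says that the singular cardinal hypothesis cannot fail for the first time at uncountable cofinality. We want a similar statement for very weak square. Let us quote the two classical results that we need, from \cite[Chapters 8 and 24]{jech}.

\begin{fact}[Silver]\label{fact:silver}
Suppose that $\omega<\sigma=\cf(\mu)<\mu$, that $\tau^\sigma<\mu$ for all $\tau<\mu$, and that $\seq{\mu_i:i<\sigma}$ is a continuous increasing sequence of cardinals with limit $\mu$. If $\mu_i^{\cf(\mu_i)}=\mu_i^+$ for stationarily many $i$, then $\mu^\sigma=\mu^+$.
\end{fact}

\begin{fact}[Shelah]\label{fact:eub}
Let $I$ be an ideal on $\sigma$. Every $<_I$-increasing sequence of ordinal-valued functions on $\sigma$ whose length has cofinality greater than $2^\sigma$ has an exact upper bound modulo $I$.
\end{fact}

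First, the arithmetic.

\begin{lemma}\label{lem:arith}
Suppose that $\kappa\ge\nu$, and that $\mu^\omega=\mu^+$ whenever $\nu<\mu<\kappa$ and $\cf(\mu)=\omega$. Let $\rho$ be a cardinal with $\nu\le\rho\le\kappa$. If $\cf(\rho)\ge\lambda$ then $\rho^{<\lambda}=\rho$. If $\cf(\rho)<\lambda$ and $\rho<\kappa$ then $\rho$ is suitable.
\end{lemma}

\begin{proof}
We use induction on $\rho$, the case $\rho=\nu$ being known. For $\rho>\nu$, the inductive hypothesis gives $\tau^{<\lambda}\le\tau^+$ whenever $\nu\le\tau<\rho$. If $\cf(\rho)\ge\lambda$ then each member of $[\rho]^{<\lambda}$ is bounded, so $\rho^{<\lambda}=\rho$.

Suppose that $\sigma=\cf(\rho)<\lambda$ and $\rho<\kappa$. Then $\tau^{<\lambda}<\rho$ for all $\tau<\rho$. A subset of $\rho$ is determined by $\sigma$ of its initial segments, so $\rho^{<\lambda}=\rho^\sigma$. This equals $\rho^+$ by assumption if $\sigma=\omega$, and by Fact \ref{fact:silver} otherwise.
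\end{proof}

Next, we restate very weak square in terms of a single model. A \emph{$\mu$-model} is a model $M$ of size $\mu$ with $\mu+1\subseteq M$. Then $\delta_M=M\cap\mu^+$ is an ordinal. For any parameter $p$, the ordinals $\delta_M$ with $p\in M$ include a club in $\mu^+$. If $\mu$ is suitable, we also have
\begin{equation}\label{eq:small}
Z\in M\text{ and }|Z|<\mu\quad\Longrightarrow\quad[Z]^{<\lambda}\subseteq M,
\end{equation}
because $[Z]^{<\lambda}$ is an element of $M$ of size less than $\mu$. Let us call $M$ \emph{$\lambda$-tame} if $\delta_M$ has a cofinal subset $A$ with $[A]^{<\lambda}\subseteq M$.

\begin{lemma}\label{lem:model}
\begin{enumerate}[(i)]
\item If $\VWS_\lambda(\mu)$ holds, then every $\mu$-model $M$ with $\cf(\delta_M)\ge\lambda$ is $\lambda$-tame.
\item Suppose that $\mu$ is suitable and that, for some $p$, every $\mu$-model $M$ with $p\in M$ and $\cf(\delta_M)\ge\lambda$ is $\lambda$-tame. Then $\VWS_\lambda(\mu)$ holds.
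\end{enumerate}
\end{lemma}

\begin{proof}
For (i), $M$ contains witnesses $\seq{c_\alpha:\alpha<\mu^+}$ and $D$ by elementarity. So $\delta_M\in D$, and $c_\alpha\in M$ for all $\alpha<\delta_M$. For (ii), let $\seq{c_\alpha:\alpha<\mu^+}$ be the $\tri$-least enumeration of $[\mu^+]^{<\lambda}$. Then $M\cap[\mu^+]^{<\lambda}=\{c_\alpha:\alpha<\delta_M\}$ for every $\mu$-model $M$, so any club of ordinals $\delta_M$ with $p\in M$ works.
\end{proof}

For the next three lemmas, fix a suitable $\mu$ of cofinality $\sigma$ and a scale $\vec f=\seq{f_\alpha:\alpha<\mu^+}$ in $\prod_{i<\sigma}\mu_i^+$. A function defined on part of $\sigma$ is extended by $0$ when necessary. Note that if $M$ is a $\mu$-model containing $\vec f$, then each $h\in M\cap\prod_{i<\sigma}\mu_i^+$ satisfies $h<^*f_\beta$ for some $\beta<\delta_M$. The first two lemmas are variations on standard pcf arguments.

\begin{lemma}\label{lem:tamegood}
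If $M$ is a $\lambda$-tame $\mu$-model and $\vec f\in M$, then $\delta=\delta_M$ is $\lambda$-good.
\end{lemma}

\begin{proof}
Let $A$ witness tameness. For $s\subseteq A$, let $f_s$ be the pointwise supremum of $\{f_\alpha:\alpha\in s\}$. If $|s|<\lambda$ then $f_s\in M\cap\prod_{i<\sigma}\mu_i^+$, so $f_s<^*f_\beta$ for some $\beta<\delta$.

Put $g=f_A$. Clearly $f_\alpha<^*g$ for all $\alpha<\delta$. If $h<^*g$, then by choosing one member of $A$ for each coordinate we find $s\subseteq A$ with $|s|\le\sigma$ and $h<^*f_s$. Thus $g$ is exact. Finally, there is $s\in[A]^{<\lambda}$ such that $f_s(i)=g(i)$ whenever $\cf(g(i))<\lambda$. Since $f_s<^*g$, the set of these $i$ is bounded.
\end{proof}

\begin{lemma}\label{lem:auto}
An ordinal $\delta<\mu^+$ with $\cf(\delta)\ge\lambda$ is $\lambda$-good in each of the following cases:
\begin{enumerate}[(i)]
\item $\cf(\delta)>\nu$;
\item $\lambda$ is inaccessible;
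\item GCH holds, $\lambda=\rho^+$ and $\cf(\rho)\ne\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $2^\sigma<\cf(\delta)$; for (iii), note that $\sigma<\rho$. So Fact \ref{fact:eub} provides an exact upper bound $g$ at $\delta$, and we may assume that $g$ is never $0$. Let $B_\chi=\{i<\sigma:\cf(g(i))\le\chi\}$.

We claim that $B_\chi$ is bounded whenever $\chi^\sigma<\cf(\delta)$. For $i\in B_\chi$, pick a cofinal $a_i\subseteq g(i)$ of size at most $\chi$. By exactness and counting, a single $f_\beta$ with $\beta<\delta$ is a $<^*$-bound for $\prod_{i\in B_\chi}a_i$. But $f_\beta<^*g$, so some $h$ in this product has $h(i)\ge f_\beta(i)$ for all large $i\in B_\chi$. This is possible only if $B_\chi$ is bounded.

In case (i), take $\chi=\lambda$. In case (ii), take $\chi<\lambda$ above all the values $\cf(g(i))$ that are less than $\lambda$. In case (iii), take $\chi=\rho$ if $\cf(\rho)>\sigma$. If $\cf(\rho)<\sigma$, then $\rho$ is singular, and $B_\rho$ is the union of $\cf(\rho)$ sets $B_\chi$ with $\chi<\rho$. Each of these is bounded, and hence so is $B_\rho$.
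\end{proof}

Now comes the key step, a converse to Lemma \ref{lem:tamegood}. Levine \cite{levine} proved that $\Box^*_\mu$ holds at a strong limit $\mu$ of uncountable cofinality if weak square holds on a stationary set of smaller cardinals whose successors carry a good scale. (He also mentions a follow-up note by A.~Rinot, which we have not seen.) Like Levine, we combine a scale with Silver's pressing-down argument. However, the cofinalities $\cf(g(i))$ need not equal $\cf(\delta)$ here, and this is why no assumption will be needed when $\cf(\delta)>\nu$.

\begin{lemma}\label{lem:goodtame}
Suppose that $\sigma>\omega$, and that $\VWS_\lambda(\mu_i)$ holds for all $i$ in a stationary set $S\subseteq\sigma$ of limit ordinals. Let $M$ be a $\mu$-model containing $\vec f$, $\seq{\mu_i:i<\sigma}$ and $S$. If $\delta=\delta_M$ is $\lambda$-good and $\cf(\delta)\ge\lambda$, then $M$ is $\lambda$-tame.
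\end{lemma}

\begin{proof}
In $M$, choose witnesses $\seq{c^i_\xi:\xi<\mu_i^+}$ and $D_i$ to $\VWS_\lambda(\mu_i)$, simultaneously for all $i\in S$. Let $g$ witness that $\delta$ is $\lambda$-good. Exactness gives $g\le^*f_\delta$, so $0<g(i)<\mu_i^+$ for all large $i$.

\begin{claim}
$g(i)\in D_i$ for all large $i\in S$.
\end{claim}

\begin{proof}
Otherwise $h(i)=\sup(D_i\cap g(i))<g(i)$ on an unbounded set $B\subseteq S$. Pick $\beta<\delta$ with $h\uhr B<^*f_\beta$. The function $i\mapsto\min(D_i\setminus f_\beta(i))$ on $S$ is in $M$, so it is $<^*f_{\beta'}<^*g$ for some $\beta'<\delta$. Thus $D_i$ meets the interval $(h(i),g(i))$ for all large $i\in B$, a contradiction.
\end{proof}

After removing an initial segment of $S$, we have $g(i)\in D_i$ and $\cf(g(i))\ge\lambda$ for all $i\in S$. Choose cofinal sets $A_i\subseteq g(i)$ with $[A_i]^{<\lambda}\subseteq\{c^i_\xi:\xi<g(i)\}$. For $\alpha<\delta$ and $i\in S$, let $h_\alpha(i)=\min(A_i\setminus f_\alpha(i))$ if $f_\alpha(i)<g(i)$, and let $h_\alpha(i)=\min A_i$ otherwise. By exactness there is $\alpha^*<\delta$ such that
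\begin{equation}\label{eq:sandwich}
f_\alpha(i)\le h_\alpha(i)<f_{\alpha^*}(i)\quad\text{for all large }i\in S.
\end{equation}
Since $\cf(\delta)>\omega$, the set
\[A=\{\gamma<\delta:\cf(\gamma)=\omega\text{ and }\alpha^*<\gamma\text{ for all }\alpha<\gamma\}\]
is cofinal in $\delta$. We show that it witnesses tameness.

Fix a nonempty $s\in[A]^{<\lambda}$. Choose $u\in[\delta]^{<\lambda}$ with $\sup(u\cap\gamma)=\gamma$ for every $\gamma\in s$, and put $y_i=\{h_\alpha(i):\alpha\in u\}$ for $i\in S$.

\begin{claim}
There is a stationary $T\subseteq S$ with $\seq{y_i:i\in T}\in M$.
\end{claim}

\begin{proof}
As $y_i\in[A_i]^{<\lambda}$, we have $y_i=c^i_{k(i)}$ for some $k(i)<g(i)$. Pick $\beta<\delta$ with $k<^*f_\beta$, and pick in $M$ a sequence of injections $e_i:f_\beta(i)\to\mu_i$. For each large $i\in S$ there is $j<i$ with $e_i(k(i))<\mu_j$, by continuity. By Fodor's lemma, the same $j$ works on a stationary set $T$. The function $i\mapsto e_i(k(i))$ on $T$ is a subset of $\sigma\times\mu_j$ of size less than $\lambda$, so it is in $M$ by \eqref{eq:small}. Hence $k\uhr T\in M$, and the claim follows.
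\end{proof}

Thus $Q=\prod_{i\in T}y_i$ belongs to $M$, and $|Q|\le\lambda^\sigma\le\nu$. For $q\in Q$, let $\beta(q)$ be the least $\beta<\mu^+$ such that $q(i)\le f_\beta(i)$ for all large $i\in T$. Let $Y$ be the closure of $\{\beta(q):q\in Q\}$ in the order topology. Then $Y\in M$ and $|Y|\le\nu$.

For $\alpha\in u$ we have $h_\alpha\uhr T\in Q$, and \eqref{eq:sandwich} gives
\[\alpha\le\beta(h_\alpha\uhr T)\le\alpha^*.\]
By the choice of $u$ and $A$, each $\gamma\in s$ is therefore a limit of ordinals of the form $\beta(q)$. So $s\subseteq Y$, and $s\in M$ by \eqref{eq:small}.
\end{proof}

Putting these together, we get our Silver-type theorem.

\begin{theorem}\label{thm:silver}
Let $\mu$ be suitable with $\sigma=\cf(\mu)>\omega$, and let $\vec f$ be a scale in $\prod_{i<\sigma}\mu_i^+$. Suppose that $\VWS_\lambda(\mu_i)$ holds for stationarily many limit $i<\sigma$. Then $\VWS_\lambda(\mu)$ holds if and only if almost every $\delta<\mu^+$ with $\lambda\le\cf(\delta)\le\nu$ is $\lambda$-good.
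\end{theorem}

\begin{proof}
The forward direction follows from Lemmas \ref{lem:model}(i) and \ref{lem:tamegood}. Conversely, by Lemma \ref{lem:auto}(i) there is a club $E$ all of whose points of cofinality at least $\lambda$ are $\lambda$-good. Any $\mu$-model $M$ containing $E$ has $\delta_M\in E$, so Lemmas \ref{lem:goodtame} and \ref{lem:model}(ii) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (c)$\Leftrightarrow$(d)]
Note that $\kappa^{<\lambda}=\kappa$ implies $\cf(\kappa)\ge\lambda$. So by Lemma \ref{lem:arith}, the arithmetic parts of (c) and (d) are equivalent, and they make every $\mu\in(\nu,\kappa)$ of cofinality less than $\lambda$ suitable. Both conditions include $\VWS_\lambda(\mu)$ for $\cf(\mu)=\omega$. For $\omega<\cf(\mu)<\lambda$, apply Theorem \ref{thm:silver} to any scale, using the stationary set of $i$ with $\cf(i)=\omega$.
\end{proof}

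\section{More closure at no extra cost}\label{sec:more}

Let us call $\mu>\nu$ an \emph{obstacle for $\lambda$} if $\cf(\mu)<\lambda$ and either $\mu^{<\lambda}>\mu^+$ or $\VWS_\lambda(\mu)$ fails. Theorem \ref{thm:main} and Lemma \ref{lem:arith} give the following picture.

\begin{corollary}\label{cor:threshold}
There is a $\lambda$-high Davies-tree for $\kappa\ge\nu$ if and only if $\cf(\kappa)\ge\lambda$ and no obstacle for $\lambda$ lies below $\kappa$. In particular, a $\lambda$-high tree for $\kappa$ yields $\lambda$-sage trees for all cardinals $\kappa'\in[\nu,\kappa]$ of cofinality at least $\lambda$.
\end{corollary}

The last statement settles a point left open in \cite[Section 9]{SS}. Where can the first obstacle be?

\begin{corollary}\label{cor:first}
Suppose that $\mu$ is the least obstacle for $\lambda$. If $\lambda$ is inaccessible, then $\cf(\mu)=\omega$. If GCH holds and $\lambda=\rho^+$, then $\cf(\mu)=\omega$ or $\cf(\mu)=\cf(\rho)$.
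\end{corollary}

\begin{proof}
Otherwise $\cf(\mu)>\omega$, and $\mu$ is suitable by Lemma \ref{lem:arith} applied to $\kappa=\mu^+$. Theorem \ref{thm:silver} and Lemma \ref{lem:auto} now give $\VWS_\lambda(\mu)$, so $\mu$ is not an obstacle.
\end{proof}

At countable cofinality, the degree of closure often makes no difference. The argument is of the kind used to compare very weak square with approachability at $\aleph_\omega$; see \cite{FM}.

\begin{lemma}\label{lem:upgrade}
Suppose that $\tau^\omega<\lambda$ for all $\tau<\lambda$, and that $\mu$ is suitable with $\cf(\mu)=\omega$. Then $\VWS_{\omega_1}(\mu)$ implies $\VWS_\lambda(\mu)$.
\end{lemma}

\begin{proof}
Let $M$ be a $\mu$-model with $\cf(\delta_M)\ge\lambda$. By Lemma \ref{lem:model}(i) for $\omega_1$, there is a cofinal $A\subseteq\delta_M$ whose countable subsets are all in $M$. By Lemma \ref{lem:model}(ii), it suffices to show that every $s\in[A]^{<\lambda}$ is in $M$.

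Let $\seq{c_\alpha:\alpha<\mu^+}\in M$ enumerate the countable subsets of $\mu^+$. As $s$ has fewer than $\lambda$ countable subsets, all of them are listed before some $\beta<\delta_M$. Take a surjection $b:\mu\to\beta$ in $M$ and cardinals $\mu_n$ increasing to $\mu$. The sets $Y_n=\bigcup\{c_{b(\zeta)}:\zeta<\mu_n\}$ belong to $M$ and have size less than $\mu$, and each countable subset of $s$ is included in one of them. So $s\subseteq Y_n$ for some $n$, since otherwise we could pick a point from each $s\setminus Y_n$ and get a counterexample. By \eqref{eq:small}, $s\in M$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Suppose that there is a high Davies-tree for $\kappa$ (with countably closed models), and that $\lambda\le\cf(\kappa)$.
\begin{enumerate}[(i)]
\item If $\lambda$ is inaccessible, then there is a $\lambda$-sage Davies-tree for $\kappa$ over every $x$.
\item Assume GCH, and let $\lambda=\rho^+$ with $\cf(\rho)>\omega$. Then $\lambda$-sage Davies-trees for $\kappa$ exist if and only if, for every $\mu\in(\lambda,\kappa)$ with $\cf(\mu)=\cf(\rho)$, almost every point of cofinality $\lambda$ is good for some scale for $\mu$. In particular, they exist if $\kappa<\lambda^{+\cf(\rho)}$.
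\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\nu=\lambda$, and $\tau^\omega<\lambda$ for all $\tau<\lambda$. Theorem \ref{thm:countable} gives $\mu^\omega=\mu^+$ and $\VWS_{\omega_1}(\mu)$ for each $\mu\in(\lambda,\kappa)$ of countable cofinality. By Lemmas \ref{lem:arith} and \ref{lem:upgrade}, clause (1) of Theorem \ref{thm:main}(d) holds. By Lemma \ref{lem:auto}, clause (2) holds in case (i), and reduces to the stated condition in case (ii).
\end{proof}

\section{Two shortcuts that fail}\label{sec:limits}

The two clauses of Theorem \ref{thm:main}(d) look quite different. Could we use goodness at countable cofinality too? We cannot. Starting from infinitely many supercompact cardinals, H.~Jakob and M.~Levine \cite{JL} obtained a model of GCH in which stationarily many points of cofinality $\aleph_2$ in $\aleph_{\omega+1}$ are not approachable. Now $\VWS_{\aleph_2}(\aleph_\omega)$ makes almost all such points approachable: thin out $A$ to order type $\omega_2$ and consider its proper initial segments. So there is no $\aleph_2$-high Davies-tree for $\aleph_{\omega+1}$ in their model. Yet by Lemma \ref{lem:auto}(iii), every point of cofinality at least $\aleph_2$ is $\aleph_2$-good for every scale for $\aleph_\omega$.

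Could we simply drop goodness from Theorem \ref{thm:silver}? Again, no. The hypothesis of the next proposition is consistent relative to a supercompact cardinal by \cite{FM}, and the proof uses Shelah's argument for bad scales above a supercompact (see \cite{cummings}).

\begin{proposition}
Suppose that $\kappa$ is supercompact and $\VWS_{\omega_1}(\kappa^{+i})$ holds for all countable limit ordinals $i>0$. Then there is a regular $\lambda<\kappa$ such that $\mu=\kappa^{+\omega_1}$ is suitable, $\VWS_\lambda(\kappa^{+i})$ holds for all these $i$, and $\VWS_\lambda(\mu)$ fails.
\end{proposition}

\begin{proof}
By Solovay's theorem \cite[Chapter 20]{jech}, $\tau^{<\kappa}=\tau$ for all regular $\tau\ge\kappa$. So $\mu^\omega=\mu$, and the singular cardinals $\kappa^{+i}$ with $i\le\omega_1$ are suitable for every regular $\lambda$ with $\omega_1<\lambda<\kappa$. Let $\mu_i=\kappa^{+i}$ and fix a scale $\vec f$ in $\prod_{i<\omega_1}\mu_i^+$.

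Let $j:V\to N$ witness that $\kappa$ is $\mu^+$-supercompact. Put $\delta=\sup j[\mu^+]$ and $g(i)=\sup j[\mu_i^+]$. Since $j(\vec f)_{j(\alpha)}(i)=j(f_\alpha(i))$ and $\vec f$ is cofinal, $g$ is an exact upper bound of $j(\vec f)$ at $\delta$. In $N$ we have $\cf(g(i))=\mu_i^+<\mu^+=\cf(\delta)<j(\kappa)$, so $\delta$ is not $\cf(\delta)$-good there.

As $\delta\in j(D)$ for every club $D\subseteq\mu^+$, stationarily many $\gamma<\mu^+$ have the following properties: $\omega_1<\cf(\gamma)<\kappa$, $\tau^\omega<\cf(\gamma)$ for all $\tau<\cf(\gamma)$, and $\gamma$ is not $\cf(\gamma)$-good. Stationarily many of them have the same cofinality $\lambda$. Then $\VWS_\lambda(\mu)$ fails by Lemmas \ref{lem:model}(i) and \ref{lem:tamegood}, while $\VWS_\lambda(\kappa^{+i})$ holds for countable limit $i>0$ by Lemma \ref{lem:upgrade}.
\end{proof}

\section{Appendix: why is every approximation sequence sage?}\label{sec:appendix}

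It remains to prove (c)$\Rightarrow$(b) in Theorem \ref{thm:main}. Assume (c) throughout this section, fix $x$, and take a regular $\theta>2^\kappa$ with $x\in H(\theta)$. By Lemma \ref{lem:arith}, $(\tau^+)^{<\lambda}=\tau^+$ for all cardinals $\tau$ with $\nu\le\tau<\kappa$. The following notion comes from \cite{milovich,BDMY}.

\begin{definition}
An \emph{approximation sequence} is a sequence $\seq{P_\xi:\xi<\delta}$ of closed models of size $\nu$, where $\delta\le\kappa$, such that $\nu\cup\{\nu,x\}\subseteq P_\xi$ and $\seq{P_\zeta:\zeta<\xi}\in P_\xi$ for all $\xi<\delta$.
\end{definition}

Since $\nu^{<\lambda}=\nu$, a straightforward recursion produces approximation sequences of length $\kappa$. So the next theorem is all that we need.

\begin{theorem}\label{thm:approx}
Every approximation sequence of length $\kappa$ is a $\lambda$-sage Davies-tree for $\kappa$ over $x$.
\end{theorem}

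We start with some observations. Both $\xi$ and $P_{<\xi}$ are elements of $P_\xi$. Every element of $P_\xi$ of size at most $\nu$ is a subset of $P_\xi$, and therefore
\begin{equation}\label{eq:inclusion}
\zeta\in\xi\cap P_\xi\quad\Longrightarrow\quad P_\zeta\subseteq P_\xi.
\end{equation}
Also, if $\gamma\in P_{\gamma+\zeta}$ for all $\zeta<\delta'$, then the shifted sequence $\seq{P_{\gamma+\zeta}:\zeta<\delta'}$ is an approximation sequence.

\begin{lemma}\label{lem:bounded}
Let $\rho\in(\nu,\kappa]$ be a cardinal and $\seq{P_\xi:\xi<\rho}$ an approximation sequence. Every bounded $s\in[\rho]^{<\lambda}$ belongs to $P_\xi$ for cofinally many $\xi<\rho$.
\end{lemma}

\begin{proof}
Take any $\gamma\in[\nu,\rho)$ with $s\subseteq\gamma$, and let $\tau=|\gamma|$. Let $e:\tau^+\to[\tau^+]^{<\lambda}$ be the $\tri$-least function which takes each possible value $\tau^+$ times. Pick $\xi\in(\gamma,\tau^+)$ with $e(\xi)=s$. As $\tau^+=|\xi|^+$, the set $s$ is definable from $\xi$ and $\lambda$. So $s\in P_\xi$.
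\end{proof}

The main work is in the next lemma. We first split the union into plain sets whose small subsets are all present, and only then turn these sets into models.

\begin{lemma}\label{lem:block}
Let $\seq{P_\xi:\xi<\delta}$ be an approximation sequence such that $\rho=|\delta|>\nu$ and $\delta=\rho\cdot\eta$ for some ordinal $\eta$. Then $U=P_{<\delta}$ is the union of fewer than $\lambda$ closed models containing $x$. If $\cf(\rho)\ge\lambda$ and $\cf(\delta)\ge\lambda$, then $U$ is itself a closed model.
\end{lemma}

\begin{proof}
Note that $\delta\subseteq U$, and that $U$ contains all bounded members of $[\rho]^{<\lambda}$ by Lemma \ref{lem:bounded}.

\begin{claim}
$U$ is a model.
\end{claim}

\begin{proof}
It is enough to show that the $P_\xi$ are directed under inclusion. Let $\xi_1<\xi_2<\delta$, and let $\gamma$ be the multiple of $\rho$ with $\gamma\le\xi_2<\gamma+\rho$. For $\zeta<\rho$ we have $\gamma\in P_{\gamma+\zeta}$: if $\gamma>0$, then $\gamma$ is found by dividing $\gamma+\zeta$ by its cardinality $\rho$. So $\seq{P_{\gamma+\zeta}:\zeta<\rho}$ is an approximation sequence.

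Let $b:\rho\to\gamma+\rho$ be the identity if $\gamma=0$, and the $\tri$-least bijection otherwise. In the latter case $b\in P_{\gamma+\zeta}$ for all $\zeta<\rho$. By Lemma \ref{lem:bounded}, there is $\zeta<\rho$ such that $\gamma+\zeta>\xi_2$ and $b^{-1}[\{\xi_1,\xi_2\}]\in P_{\gamma+\zeta}$. Then $\xi_1,\xi_2\in P_{\gamma+\zeta}$, and \eqref{eq:inclusion} applies.
\end{proof}

Let us call $X\subseteq U$ \emph{safe} if $[X]^{<\lambda}\subseteq U$.

\begin{claim}\label{clm:hull}
Every safe set $X$ is included in a closed model $N\subseteq U$ with $x\in N$.
\end{claim}

\begin{proof}
For $Y\in[X]^{<\lambda}$, let $N_Y$ be the intersection of all closed models that include $Y\cup\{x\}$. This is a closed model, since $\tri$ provides definable Skolem functions. As $Y$ is an element, and hence a subset, of some $P_\xi$, we have $N_Y\subseteq U$. Because $\lambda$ is regular, any family of fewer than $\lambda$ of the models $N_Y$ has an upper bound among them. So their union $N$ is as required.
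\end{proof}

It now suffices to cover $U$ by fewer than $\lambda$ safe sets. Each $P_{<\xi}$ with $\xi<\delta$ is an element of $U$ of size at most $\rho$. So it is the range of a function $b\in U$ whose domain is a cardinal $\rho'\le\rho$, and $b[t]\in U$ for every $t\in[\rho']^{<\lambda}$ that is bounded in $\rho$. Hence $P_{<\xi}$ is safe if $\cf(\rho)\ge\lambda$, and it is the union of $\cf(\rho)$ safe sets otherwise. We distinguish three cases.

\medskip
\noindent\textbf{Case 1.} \emph{$\cf(\delta)<\lambda$.}

Then $U$ is the union of $\cf(\delta)$ of the sets $P_{<\xi}$, and we are done.

\medskip
\noindent\textbf{Case 2.} \emph{$\cf(\delta)\ge\lambda$ and $\cf(\rho)\ge\lambda$.}

Each member of $[U]^{<\lambda}$ is included in some $P_{<\xi}$, which is safe. So $U$ is closed.

\medskip
\noindent\textbf{Case 3.} \emph{$\cf(\delta)\ge\lambda>\cf(\rho)$.}

Here $\rho<\delta\le\kappa$, so $U$ is a $\rho$-model and $\VWS_\lambda(\rho)$ holds. The ordinals $\varepsilon_\xi=\sup(P_{<\xi}\cap\rho^+)$ for $\xi<\delta$ belong to $U\cap\rho^+=\delta_U$, are nondecreasing, and are cofinal in $\delta_U$. Thus $\cf(\delta_U)=\cf(\delta)\ge\lambda$. By Lemma \ref{lem:model}(i), there is a safe cofinal set $A\subseteq\delta_U$.

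For $\alpha\in A$, let $\xi(\alpha)$ be the least $\xi$ with $\varepsilon_\xi>\alpha$, and let $b_\alpha$ be the $\tri$-least surjection from $\rho$ onto $P_{<\xi(\alpha)}$. Take ordinals $\seq{\rho_i:i<\cf(\rho)}$ cofinal in $\rho$, and put
\[X_i=\bigcup_{\alpha\in A}b_\alpha[\rho_i].\]
The ordinals $\xi(\alpha)$ are cofinal in $\delta$, so the sets $X_i$ cover $U$.

To see that $X_i$ is safe, let $Y\in[X_i]^{<\lambda}$. There are $s\in[A]^{<\lambda}$ and $t\in[\rho_i]^{<\lambda}$ such that $Y\subseteq Y'=\bigcup_{\alpha\in s}b_\alpha[t]$, and both $s$ and $t$ are in $U$. Choose $\gamma<\delta$ above all $\xi(\alpha)$ with $\alpha\in s$. Then $Y'$ is definable from $s$, $t$, $\rho$ and $\seq{P_\xi:\xi<\gamma}$, so $Y'\in U$. As $|Y'|<\lambda$, the set $Y'$ is included in some $P_\xi$, and hence $Y\in P_\xi\subseteq U$.
\end{proof}

Finally, we cut an arbitrary initial segment into finitely many blocks, as in Milovich's construction \cite{milovich}.

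\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $\seq{M_\alpha:\alpha<\kappa}$ be an approximation sequence. Conditions (I) and (IV) hold by definition.

Observe that an approximation sequence $\seq{P_\xi:\xi<\delta}$ with $\delta<\nu^+$ is an increasing chain, by \eqref{eq:inclusion} and because $\xi\subseteq P_\xi$ for $\xi<\nu^+$. Its union is a closed model if $\cf(\delta)\ge\lambda$, and is the union of fewer than $\lambda$ of its members otherwise.

Since $\cf(\kappa)\ge\lambda$, condition (V) follows from this observation if $\kappa=\nu$, and from Lemma \ref{lem:block} if $\kappa>\nu$. As $\kappa\subseteq M_{<\kappa}$, we get (II) as well.

For (III), fix $\beta<\kappa$. Let $\gamma_0=0$ and $r_0=\beta$. As long as $|r_j|>\nu$, write
\[r_j=|r_j|\cdot\eta_j+r_{j+1}\quad\text{with }r_{j+1}<|r_j|,\qquad\text{and put}\quad\gamma_{j+1}=\gamma_j+|r_j|\cdot\eta_j.\]
Thus $\beta=\gamma_j+r_j$ at each stage. The process stops at some finite $k$ with $|r_k|\le\nu$, and we put $\gamma_{k+1}=\beta$.

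Suppose that $j\le k$ and $\gamma_j\le\alpha<\beta$. Then the same process, applied to $\alpha$, begins with $\gamma_0,\dots,\gamma_j$. Indeed, if $l<j$ and $\alpha=\gamma_l+r$, then $|r_l|\cdot\eta_l\le r\le r_l$, so $r$ has the same cardinality and the same quotient as $r_l$. Hence $\gamma_j$ is definable from $\alpha$ and $\nu$, and $\gamma_j\in M_\alpha$.

It follows that each block $\seq{M_\alpha:\gamma_j\le\alpha<\gamma_{j+1}}$, once reindexed, is an approximation sequence. Lemma \ref{lem:block} applies to the blocks with $j<k$, and the observation above applies to the last one. So $M_{<\beta}$ is the union of fewer than $\lambda$ closed models containing $x$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Final thoughts}

Since high and sage Davies-trees exist together, the stronger form may be used in any argument at no cost. For example, the splendid spaces of \cite[Section 13]{SS} need only CH and a high Davies-tree. On the other hand, Theorem \ref{thm:countable} marks the limit of the method: to prove an application for $\kappa$ when condition (c) fails, one needs something other than a high Davies-tree for $\kappa$.

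This leaves the question of which applications are strong enough to give the trees back. We do not know, for instance, whether GCH and the weak Freese--Nation property of $([\aleph_{\omega+1}]^\omega,\subseteq)$ imply that there is a high Davies-tree for $\aleph_{\omega+1}$. The models of \cite{JL} seem a natural place to look for a counterexample.

\end{document}
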